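# Cardinal functions on ultrapowers of Boolean algebras from one measurable cardinal

Claude

*Autonomous unpublished manuscript*

ABSTRACT: From a single measurable cardinal we force an ultrafilter $D$ on a cardinal $\kappa$ with the following property. If $C$ is incomparability, spread, character, $\pi$-character, hereditary Lindelöf number, hereditary density, tightness, independence, cellularity, depth or length, then some Boolean algebra $B$ of size $2^{\aleph_0}$ satisfies
$$C(B^\kappa/D)<|C(B)^\kappa/D|.$$
For the first six functions, Shelah and Spinas obtained the corresponding inequality for ultraproducts from a supercompact cardinal. For five of these six, one measurable is the exact consistency strength, provided that the core model computes $\kappa^+$ correctly.

## Introduction

Monk [M] asked, for various cardinal functions $C$, whether one can have
$$C\Big(\prod_{i<\kappa}B_i/D\Big)<\Big|\prod_{i<\kappa}C(B_i)/D\Big|.\tag{$*$}$$
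Magidor and Shelah [MSh] proved this consistent for length, depth, cellularity and independence, using a hypermeasurable cardinal above a measurable one; see also [RSh]. Shelah and Spinas [ShSp] treated incomparability ($Inc$), spread ($s$), character ($\chi$), $\pi$-character ($\pi\chi$), hereditary Lindelöf number ($hL$) and hereditary density ($hd$). They used a supercompact cardinal with a measurable below it and an inaccessible above it. Shelah [Sh] added irredundance, which we do not consider, and obtained examples with $\kappa=\aleph_1$. In these papers the factors $B_i$ vary with $i$.

We show that one measurable cardinal suffices and that all factors can be the same algebra, of size $2^{\aleph_0}$. One ultrafilter serves all the functions listed in the abstract.

In §1 we construct the ultrafilter. It is applied to incomparability in §2 and to the other functions in §3. In §4 we give lower bounds for $Inc,s,\chi,hL,hd$. They show that $\kappa$-complete ultrafilters, as used in [MSh] and [ShSp], require much more than a measurable. They also show that our hypothesis is optimal when $(\kappa^+)^K=\kappa^+$, where $K$ is the Dodd–Jensen core model. We have not been able to remove this proviso. We claim no optimality for $\pi\chi$; compare Peterson's consistency result for the countable atomless algebra [P].

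As in [MSh], the inequality comes from an ultraproduct of weakly inaccessible cardinals which is $\mu^+$-like for some $\mu$. (A linear order is *$\lambda$-like* if it has size $\lambda$ and its proper initial segments are smaller.) We reach it through a Boolean ultrapower, following Jin and Shelah [JSh], who obtained a $\lambda$-like ultrapower of $\omega$, with $\lambda$ uncountable, from a measurable. The new point is to do this for an uncountable $\theta$ in place of $\omega$, in such a way that the ultrapower creates no large homogeneous sets. This property is modelled on the quantifiers of Magidor and Malitz [MM], and our approximations resemble those of [HLSh].

All Boolean algebras are infinite. The cardinal functions are defined in [M], from which we take the following.

**Fact.** *The functions $s$, $hL$, $hd$ and $t$ are the suprema of the sizes of ideal-independent, right-separated, left-separated and free sequences, respectively. Moreover*
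$$Ind\le t\le s\le\min(hL,hd),\qquad \pi\chi\le t\le\chi\le hL,\qquad Ind\le Inc,$$
*and every function in the abstract is bounded by the size of the algebra.*

## 1. The ultrafilter

**Definition 1.1.** If $L$ is a linear order and $R\subseteq L^n$, call $X\subseteq L$ *$R$-homogeneous* if every increasing $n$-tuple from $X$ is in $R$. An ultrafilter $D$ on $\kappa$ is *$\theta$-faithful* if:

1. $\theta^\kappa/D$ is $\kappa^+$-like;
2. whenever $R\subseteq\theta^n$ and there is an $(R^\kappa/D)$-homogeneous set of size $\kappa^+$, there is an $R$-homogeneous set of size $\theta$.

Let $\kappa$ be strongly inaccessible and let $\theta=\theta^{<\theta}<\kappa$ be infinite. Let $P$ consist of the partial functions from $\kappa^+\times\kappa$ to $\theta$ of size $<\theta$. It is $\theta$-closed and $\theta^+$-c.c. We view $P$ as a dense subset of its completion $\mathbb B$. Let $g$ name the generic function, and put $g_\alpha=g(\alpha,0)$.

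For $u\subseteq\kappa^+$, let $\mathbb B_u$ be the complete subalgebra generated by the conditions with domain contained in $u\times\kappa$. Thus $\mathbb B_1$ adds $\kappa$ Cohen subsets to $\theta$, and $|\mathbb B_\alpha|=\kappa$ for $0<\alpha<\kappa^+$. An order isomorphism $u\to u'$ induces an isomorphism $\mathbb B_u\to\mathbb B_{u'}$.

Let $\pi_\alpha(b)$ be the least element of $\mathbb B_\alpha$ above $b$. The map $\pi_\alpha$ preserves joins and sends $\mathbb B_u$ into $\mathbb B_{u\cap\alpha}$. Also $\pi_\alpha(a\wedge b)=a\wedge\pi_\alpha(b)$ for $a\in\mathbb B_\alpha$.

A *$u$-term* is a $\mathbb B_u$-name for an element of $\theta$, and a *term* is a $\kappa^+$-term. Every term and every element of $\mathbb B$ depends on at most $\theta$ coordinates. For finite $v\subseteq\kappa^+\setminus\{0\}$, let $F_v$ be the set of all elements
$$\bigwedge_{\beta\in v}[\![\tau_\beta<g_\beta]\!],\qquad\text{where each $\tau_\beta$ is a $\beta$-term.}$$
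By taking suprema of terms, any fewer than $\theta$ members of $F_v$ have a lower bound in $F_v$. Let $F$ be the filter generated by all the sets $F_v$.

**Lemma 1.2.** *Let $b\in\mathbb B_u$ with $0\in u$, and let $w\subseteq u\setminus\{0\}$ be finite. There is $f(b,w)\in F_w$, built from $u$-terms, such that*
$$\pi_\alpha(b\wedge f(b,w))\le\pi_\alpha(b\wedge f)$$
*whenever $\alpha\ge1$, $f\in F_v$, $v\cap\alpha=\emptyset$ and $v\cap u=w$. The definition of $f(b,w)$ commutes with order isomorphisms fixing $0$.*

*Proof:* Put $f(b,\emptyset)=1$. If $\beta=\max w$, let
$$e_\gamma=\pi_\beta(b\wedge[\![\gamma<g_\beta]\!])\quad(\gamma<\theta),\qquad e=\bigwedge_{\gamma<\theta}e_\gamma.$$
These elements lie in $\mathbb B_{u\cap\beta}$. For every $\beta$-term $\tau$,
$$\pi_\beta(b\wedge[\![\tau<g_\beta]\!])=\bigvee_{\gamma<\theta}\big([\![\tau=\gamma]\!]\wedge e_\gamma\big)\ge e.$$
Let $\tau^*$ name the least $\gamma$ such that $e_\gamma$ is not in the generic filter, or $0$ if there is none. Then $\tau^*$ is a $(u\cap\beta)$-term, and equality holds for $\tau=\tau^*$. Define
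$$f(b,w)=f(e,w\setminus\{\beta\})\wedge[\![\tau^*<g_\beta]\!].$$

We verify the inequality by induction on $|v|$. Let $\beta=\max v$ and write $f=f'\wedge[\![\tau<g_\beta]\!]$ with $f'\in F_{v\setminus\{\beta\}}\subseteq\mathbb B_\beta$. If $\beta\in u$, then
$$\pi_\alpha(b\wedge f)\ge\pi_\alpha(e\wedge f')\ge\pi_\alpha\big(e\wedge f(e,w\setminus\{\beta\})\big)=\pi_\alpha(b\wedge f(b,w)).$$
If $\beta\notin u$, then $b$ does not depend on the coordinate $(\beta,0)$, so $\pi_\beta(b\wedge[\![\tau<g_\beta]\!])=\pi_\beta(b)$. Hence $\pi_\alpha(b\wedge f)=\pi_\alpha(b\wedge f')$, and the induction hypothesis applies. ∎

Taking $b=1$ and $u=\{0\}$ shows that $\pi_1(f)=1$ for every $f\in F$.

**Definition 1.3.** The forcing $\mathbb Q=\mathbb Q(\kappa)$ consists of the filters $p$ on $\mathbb B$ such that

- $p$ is generated by $F$ together with fewer than $\kappa$ elements;
- $\pi_1(a)=1$ for all $a\in p$.

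Larger filters are stronger conditions. For $\alpha\ge1$, let $\mathbb Q_\alpha$ consist of the conditions whose additional generators can be taken from $\mathbb B_\alpha$. Let $p|\alpha$ be the filter generated by $F\cup(p\cap\mathbb B_\alpha)$.

The union of a directed family of fewer than $\kappa$ conditions is a condition. Two conditions are compatible exactly when their union generates one. Also $|\mathbb Q_\alpha|\le\kappa$ for $\alpha<\kappa^+$. Coding conditions by their additional generators, we may regard $\mathbb Q$ as definable over $H(\kappa^+)$.

**Lemma 1.4.** *For $p\in\mathbb Q$ and $1\le\alpha<\kappa^+$ we have $p|\alpha\in\mathbb Q_\alpha$, and every $q\in\mathbb Q_\alpha$ containing $p|\alpha$ is compatible with $p$. Moreover, $\mathbb Q$ is $\kappa^+$-c.c.*

*Proof:* Let $A\subseteq\mathbb B_u$ be closed under finite meets and generate $p$ over $F$, where $0\in u$ and $|A|,|u|<\kappa$. The elements
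$$\pi_\alpha(b\wedge f(b,w)),\qquad b\in A,\quad w\subseteq u\setminus\alpha\text{ finite},$$
belong to $p\cap\mathbb B_\alpha$, and there are fewer than $\kappa$ of them. They generate $p|\alpha$ over $F$. Indeed, any $a\in p\cap\mathbb B_\alpha$ lies above some $b\wedge f'\wedge f$ with $b\in A$, $f'\in F\cap\mathbb B_\alpha$, $f\in F_v$ and $v\cap\alpha=\emptyset$. Then Lemma 1.2 gives
$$a\ge f'\wedge\pi_\alpha(b\wedge f)\ge f'\wedge\pi_\alpha(b\wedge f(b,v\cap u)).$$

Let $q\in\mathbb Q_\alpha$ contain $p|\alpha$. The filter generated by $p\cup q$ has a base of elements $a\wedge b$ with $a\in p$ and $b\in q\cap\mathbb B_\alpha$. Since $\pi_\alpha(a)\wedge b\in q$, we have $\pi_1(a\wedge b)=\pi_1(\pi_\alpha(a)\wedge b)=1$. So this filter is a condition.

Finally, let conditions $p_\xi$ be given for all $\xi<\kappa^+$ of cofinality $\kappa$. Each $p_\xi|\xi$ lies in some $\mathbb Q_\alpha$ with $\alpha<\xi$. By Fodor's lemma, $p_\xi|\xi$ is constant on a stationary set. Choose $\xi<\eta$ in this set with $p_\xi\in\mathbb Q_\eta$. Then $p_\xi\supseteq p_\eta|\eta$, so $p_\xi$ and $p_\eta$ are compatible. ∎

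Let $H\times G$ be generic for $\mathbb Q\times\mathbb B_1$. This forcing preserves $\theta$, $\kappa$ and $\kappa^+$. Let $\mathcal U$ be the filter on $\mathbb B$ generated by $G\cup\bigcup H$. It is proper, since $\pi_1(s\wedge a)=s$ for $s\in G$ and $a\in\bigcup H$.

Let $N$ be the set of terms modulo the relation $[\![\sigma=\tau]\!]\in\mathcal U$, ordered by $[\![\sigma<\tau]\!]\in\mathcal U$.

**Lemma 1.5.** *$\mathcal U$ is an ultrafilter, and $N$ is $\kappa^+$-like.*

*Proof:* For every condition $(p,s)$ and every $b\in\mathbb B$ we have the following dichotomy.

(†) Either $s'\wedge a\le b$ for some $a\in p$ and some nonzero $s'\le s$ in $\mathbb B_1$, or some $(q,s)$ with $q\supseteq p$ forces $-b\in\mathcal U$.

Indeed, if the first alternative fails, then $s\le\pi_1(a\wedge-b)$ for all $a\in p$. Hence $p\cup\{-s\vee-b\}$ generates a suitable $q$. By (†) and genericity, $\mathcal U$ is an ultrafilter.

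Since $F\subseteq\mathcal U$, the sequence $\langle g_\alpha:0<\alpha<\kappa^+\rangle$ is increasing and cofinal in $N$. It remains to bound the initial segments. Let $\tau$ be an $\alpha$-term with $\alpha\ge1$, and let $\sigma$ be a term with $[\![\sigma\le\tau]\!]=1$. It suffices to show that $\sigma$ equals $g(\alpha,\eta)$ in $N$ for some $\eta<\kappa$.

Given $p$, choose $A$ as in the previous proof. Choose $z=(\alpha,\eta)$ with $\eta\ne0$ such that neither $\sigma$ nor any member of $A$ depends on $z$. We claim that $p\cup\{[\![g(z)=\sigma]\!]\}$ generates a condition.

Let $a\in A$ and $f=\bigwedge_{\beta\in v}[\![\tau_\beta<g_\beta]\!]\in F_v$. For $\gamma<\theta$, let $\tau_\beta^\gamma$ be the term obtained from $\tau_\beta$ by giving $g(z)$ the value $\gamma$. Put
$$\tau'_\beta=\sup_{\gamma\le\tau}\tau_\beta^\gamma,\qquad f'=\bigwedge_{\beta\in v}[\![\tau'_\beta<g_\beta]\!].$$
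Each $\tau'_\beta$ is a $\beta$-term. For $\beta\le\alpha$ it equals $\tau_\beta$. For $\beta>\alpha$ we use that $\tau$ is a $\beta$-term and that $\theta$ remains regular. Thus $f'\in F$, it does not depend on $z$, and $f'\wedge[\![g(z)=\sigma]\!]\le f$. As the coordinate $z$ is free for $a$, $f'$ and $\sigma$,
$$\pi_1(a\wedge f\wedge[\![g(z)=\sigma]\!])\ge\pi_1(a\wedge f'\wedge[\![g(z)=\sigma]\!])=\pi_1(a\wedge f')=1.$$
This proves the claim, and the lemma follows by genericity. ∎

Let $R\subseteq\theta^n$ belong to $V[H][G]$. Since $\mathbb Q$ is $\kappa$-closed, $R$ has a $\mathbb B_1$-name $\dot R$ in $V$. For a tuple $\bar\sigma$ of terms, put $\rho(\bar\sigma)=[\![\bar\sigma\in\dot R]\!]$. Let $R^N$ be the relation on $N$ defined by $\rho(\bar\sigma)\in\mathcal U$.

**Lemma 1.6.** *If $N$ has an $R^N$-homogeneous subset of size $\kappa^+$, then $\theta$ has an $R$-homogeneous subset of size $\theta$.*

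*Proof:* Otherwise some $(p,s)$ forces that $\dot X$ is $R^N$-homogeneous of size $\kappa^+$, while $s$ forces over $V$ that there is no $\dot R$-homogeneous set of size $\theta$. We work in $V$.

For each $\xi<\kappa^+$ of cofinality $\kappa$, choose a term $y_\xi$ and an extension $(p_\xi,s_\xi)$ of $(p,s)$ forcing that $y_\xi$ represents an element of $\dot X$ above $g_\xi$. Replacing $y_\xi$ by $\max(y_\xi,g_\xi+1)$, we may assume $[\![g_\xi<y_\xi]\!]=1$. Choose a set $A_\xi$ of size $<\kappa$, closed under finite meets, which generates $p_\xi$ over $F$. Choose $u_\xi$ of size $<\kappa$, containing $0$ and $\xi$, such that $A_\xi\subseteq\mathbb B_{u_\xi}$ and $y_\xi$ is a $u_\xi$-term.

By Fodor's lemma and $\kappa^{<\kappa}=\kappa$, there are $\xi_i$ $(i<\theta)$, increasing with $i$, with the following properties. We write $p_i,A_i,u_i,y_i$ for the objects attached to $\xi_i$.

- The objects $s_{\xi_i}$, $p_i|\xi_i$ and $u_i\cap\xi_i$ do not depend on $i$. We call the first $s$ again, and the last $u$.
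- $u_i\subseteq\xi_j$ for $i<j$.
- There is an order isomorphism $u_i\to u_j$, and it carries $A_i,y_i$ to $A_j,y_j$.

We call objects *copies* of each other if they correspond under these isomorphisms.

By repeated use of Lemma 1.4, $p_0\cup\dots\cup p_{n-1}$ generates a condition $q$. Now $(q,s)$ forces that $y_0,\dots,y_{n-1}$ is an increasing tuple from $\dot X$. By (†), there are a nonzero $s'\le s$ in $\mathbb B_1$, elements $b_l\in A_l$ and $f\in F$ such that
$$s'\wedge f\wedge\bigwedge_{l<n}b_l\le\rho(y_0,\dots,y_{n-1}).\tag{1}$$
Taking meets, we may assume that the $b_l$ are copies of each other.

Let $u^*=u_0\cup\dots\cup u_{n-1}$. Apply Lemma 1.2, with $\alpha=1$, to the element $s'\wedge\bigwedge_l b_l\wedge-\rho(y_0,\dots,y_{n-1})$ of $\mathbb B_{u^*}$. It shows that we may take $f\in F_w$ with $w\subseteq u^*$, built from $u^*$-terms. After adding conjuncts $[\![0<g_\beta]\!]$, we can write
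$$f=f^-\wedge f_0\wedge\dots\wedge f_{n-1}.$$
Here $f^-\in F\cap\mathbb B_u$ and $f_l\in F_{v_l}$, where the sets $v_l\subseteq u_l\setminus u$ are copies of each other and $\xi_l\in v_l$. Note that $f_l$ is built from $(u_0\cup\dots\cup u_l)$-terms. Let $b_i,v_i$ be the corresponding copies for all $i<\theta$.

For $l<n$ and $i_0<\dots<i_l<\theta$, transport $f_l$ by the order isomorphism
$$u_0\cup\dots\cup u_l\to u_{i_0}\cup\dots\cup u_{i_l}.$$
The result lies in $F_{v_{i_l}}$. For each $i$, fewer than $\theta$ elements arise in this way with $i_l=i$. Let $f^i\in F_{v_i}$ lie below all of them. The isomorphisms fix $s'$, $f^-$ and $\dot R$, so (1) gives
$$s'\wedge f^-\wedge\bigwedge_{l<n}(b_{i_l}\wedge f^{i_l})\le\rho(y_{i_0},\dots,y_{i_{n-1}})\tag{2}$$
for all $i_0<\dots<i_{n-1}<\theta$.

The element $e=\pi_{\xi_i}(b_i\wedge f(b_i,v_i))$ lies in $\mathbb B_u$, so by isomorphism it does not depend on $i$. Since $f^-\wedge e\in p_0$, we have $\pi_1(s'\wedge f^-\wedge e)=s'$.

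Let $G'$ be $\mathbb B_1$-generic over $V$ with $s'\in G'$. In $V[G']$ we construct decreasing conditions $r_i\in P\cap\mathbb B_{\xi_i}$ with $\pi_1(r_i)\in G'$, and increasing ordinals $\gamma_i<\theta$, for $i<\theta$. By genericity we can start with $r_0\le s'\wedge f^-\wedge e$. At limits we take unions. This is legitimate because the initial segments of the construction belong to $V$.

Given $r_i$, put $\gamma=\sup_{j<i}\gamma_j$ and
$$x=r_i\wedge b_i\wedge f^i\wedge[\![\gamma<g_{\xi_i}]\!].$$
The meet of the last two factors is in $F_{v_i}$, and $r_i\le e$. So Lemma 1.2 gives $\pi_{\xi_i}(x)=r_i$, whence $\pi_1(x)\in G'$. By genericity there is $r_{i+1}\le x$ in $P\cap\mathbb B_{\xi_{i+1}}$, with $\pi_1(r_{i+1})\in G'$, which decides $y_i$. Call the value $\gamma_i$. Then $\gamma_i>\gamma$.

For $i_0<\dots<i_{n-1}$, (2) shows that $r_{i_{n-1}+1}\le\rho(\gamma_{i_0},\dots,\gamma_{i_{n-1}})$. The right side lies in $\mathbb B_1$, and hence belongs to $G'$. So $\{\gamma_i:i<\theta\}$ is $\dot R^{G'}$-homogeneous, contrary to the choice of $s$. ∎

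We next arrange that $\kappa$ is measurable in $V[H]$. The argument is Silver's lifting method, with partial master conditions as introduced by Magidor; see [C].

**Lemma 1.7.** *Let $\kappa$ be measurable with $2^\kappa=\kappa^+$. Let $\mathbb R$ be the Easton support iteration of length $\kappa$ which forces with $\mathbb Q(\lambda)$ at each Mahlo $\lambda\in(\theta,\kappa)$. If $H_0*H$ is generic for $\mathbb R*\mathbb Q(\kappa)$, then in $W=V[H_0][H]$ the cardinal $\kappa$ is measurable and $2^\kappa=\kappa^+$.*

*Proof:* The forcing is $\kappa^+$-c.c. and has size $\kappa^+$, so $2^\kappa=\kappa^+$ in $W$.

Let $j:V\to M$ be the ultrapower by a normal measure. The models $M[H_0]$ and $V[H_0]$ have the same $H(\kappa^+)$, so $j(\mathbb R)$ factors as $\mathbb R*\mathbb Q*\mathbb R'$. In $W$, the model $M[H_0][H]$ is closed under $\kappa$-sequences. The forcing $\mathbb R'$ is $\kappa^+$-closed and has only $|j(\kappa)|=\kappa^+$ maximal antichains in that model. We can therefore build an $\mathbb R'$-generic $H_1\in W$ and extend $j$ to
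$$j:V[H_0]\to M'=M[H_0][H][H_1].$$
The model $M'$ is again closed under $\kappa$-sequences in $W$.

For $1\le\alpha<\kappa^+$, the set $j''(H\cap\mathbb Q_\alpha)$ is directed, has size at most $\kappa$, and belongs to $M'$. Its union $m_\alpha$ is a condition in $j(\mathbb Q_\alpha)$. Call $r\in j(\mathbb Q)$ *good* if it is compatible with $j(p)$ for every $p\in H$. A good condition is compatible with every $m_\alpha$, and the union of a chain of at most $\kappa$ good conditions is good. Further, every $r\in j(\mathbb Q_\alpha)$ containing $m_\alpha$ is good. This follows from Lemma 1.4 in $M'$, since $j(p)|j(\alpha)=j(p|\alpha)\subseteq m_\alpha$.

The forcing $j(\mathbb Q)$ has $|j(\kappa^+)|=\kappa^+$ maximal antichains in $M'$. By the chain condition and the continuity of $j$ at $\kappa^+$, each is contained in some $j(\mathbb Q_\alpha)$. Given a good $r$ and such an antichain, take $\alpha$ so large that $j(\mathbb Q_\alpha)$ contains both. Extend $r\cup m_\alpha$ within $j(\mathbb Q_\alpha)$ to meet the antichain. The result is good.

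In $\kappa^+$ steps, letting $\alpha$ tend to $\kappa^+$, we obtain an $M'$-generic filter on $j(\mathbb Q)$ which contains $j''H$. So $j$ extends to $W$, definably in $W$, and $\kappa$ is measurable there. ∎

**Theorem 1.8.** *Suppose that $\kappa$ is measurable, $2^\kappa=\kappa^+$, and $\theta=\theta^{<\theta}<\kappa$ is infinite. Some $\theta$-closed forcing preserves $\kappa$ and $\kappa^+$ and adds a $\theta$-faithful ultrafilter on $\kappa$.*

*Proof:* Let $W$ be as in Lemma 1.7 and let $G$ be $\mathbb B_1$-generic over $W$. Lemmas 1.5 and 1.6 apply over $V[H_0]$ and give $\mathcal U$ and $N$. As $\mathbb Q$ is $\kappa$-closed, $\mathbb B$ and the terms are the same in $V[H_0]$ and $W$.

Let $j:W\to M$ be the ultrapower by a normal measure. Then $M$ is closed under $\kappa$-sequences and $|j(\kappa)|=\kappa^+$. Fix a bijection of $\{0\}\times j(\kappa)$ with $\kappa^+\times\kappa$ which is the identity on $\{0\}\times\kappa$. It identifies $j(\mathbb B_1)$ with $\mathbb B$ and makes $j\upharpoonright\mathbb B_1$ the inclusion. For a sequence $\vec x=\langle x_\zeta:\zeta<\kappa\rangle\in W$, write $[\vec x]=j(\vec x)(\kappa)$.

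Every subset of $\kappa$ in $W[G]$ has the form $\{\zeta:b_\zeta\in G\}$ for a sequence $\vec b\in W$ of elements of $\mathbb B_1$. Put this set into $D$ if $[\vec b]\in\mathcal U$. If $\vec b$ and $\vec b'$ give the same set, then some $s\in G$ satisfies $s\wedge b_\zeta=s\wedge b'_\zeta$ for all $\zeta$. Hence $s\wedge[\vec b]=s\wedge[\vec b']$. So $D$ is well defined, and it is an ultrafilter because $\vec b\mapsto[\vec b]$ is a homomorphism.

Likewise, every function from $\kappa$ to $\theta$ in $W[G]$ is given by a sequence $\vec\tau\in W$ of $1$-terms. Then $[\vec\tau]$ is a term, and every term arises in this way. If $\dot R$ is a $\mathbb B_1$-name for a relation on $\theta$, then $j$ fixes the Boolean values defining $\dot R$. Thus
$$\big[\langle\rho(\tau^0_\zeta,\dots,\tau^{n-1}_\zeta):\zeta<\kappa\rangle\big]=\rho([\vec\tau^{\,0}],\dots,[\vec\tau^{\,n-1}]).$$
Applying this to $=$, to $<$ and to $R$, we get $(\theta,<,R)^\kappa/D\cong(N,<,R^N)$. By Lemmas 1.5 and 1.6, $D$ is $\theta$-faithful. ∎

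## 2. Incomparability

Let $A$ be a structure and $\varphi(x_0,\dots,x_{n-1})$ a first-order formula. Write $A\to_\lambda\varphi$ if, for every sequence $\langle a_\xi:\xi<\lambda\rangle$ of distinct elements, there are $\xi_0<\dots<\xi_{n-1}$ with $A\models\varphi(a_{\xi_0},\dots,a_{\xi_{n-1}})$.

**Lemma 2.1.** *Let $\theta$ be regular, $|A|=\theta$ and $A\to_\theta\varphi$.*

*(i) This remains true after any $\theta$-closed forcing.*

*(ii) If $D$ is a $\theta$-faithful ultrafilter on $\kappa$, then $A^\kappa/D\to_{\kappa^+}\varphi$.*

*Proof:* For (i), a decreasing sequence of $\theta$ conditions deciding the entries of a counterexample would produce a counterexample in the ground model.

For (ii), assume that $A$ has universe $\theta$, and let $R$ be the relation defined by $\neg\varphi$. In a $\kappa^+$-like order, every sequence of $\kappa^+$ distinct elements has an increasing subsequence of length $\kappa^+$. So a counterexample in $A^\kappa/D$ yields an $(R^\kappa/D)$-homogeneous set of size $\kappa^+$. Then there is an $R$-homogeneous set of size $\theta$, whose increasing enumeration contradicts $A\to_\theta\varphi$. ∎

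Start with $V_0=L[U]$, where $U$ is a normal measure on $\kappa$, and fix an inaccessible $\theta<\kappa$. Let $V_1$ be the extension by mutually generic Cohen reals
$$r_\alpha\in2^\omega\quad(\alpha<\theta),\qquad z_{\alpha,i}\in2^\omega\quad(i<\alpha<\theta).$$
In $V_1$, the cardinal $\theta=\theta^{<\theta}=2^{\aleph_0}$ is weakly inaccessible, $\kappa$ is measurable, and $2^\kappa=\kappa^+$. Let $V_2$ be the extension of $V_1$ given by Theorem 1.8, with its ultrafilter $D$. In $V_2$, $\theta=2^{\aleph_0}$ is still weakly inaccessible.

The following algebra is a generic version of a resolution in the sense of Fedorchuk.

**Definition 2.2.** Let $\Omega$ be the set of eventually zero elements of $2^\omega$. For $\sigma\in2^{<\omega}$ let $[\sigma]=\{q\in\Omega:\sigma\subseteq q\}$. Let $\Delta(q,r)$ be the first place where $q$ and $r$ differ, and put
$$x_{\alpha,i}=\{q\in\Omega:z_{\alpha,i}(\Delta(q,r_\alpha))=1\}.$$
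Let $B_0$ be the subalgebra of $\mathcal P(\Omega)$ generated by all the sets $[\sigma]$ and $x_{\alpha,i}$.

**Lemma 2.3.** *In $V_1$, each family $\{x_{\alpha,i}:i<\alpha\}$ is independent, $|B_0|=\theta$, and $B_0\to_\theta(x_0\le x_1)$.*

*Proof:* Given finitely many of the reals $z_{\alpha,i}$, every pattern of values occurs at some place $k$, by genericity. There is $q\in\Omega$ with $\Delta(q,r_\alpha)=k$. This proves independence, and hence $|B_0|=\theta$.

Let $a\in B_0$. Take $m$ at least the length of every $\sigma$ used in $a$, and so large that the reals $r_\alpha$ used in $a$ have distinct restrictions to $m$. For $\sigma\in2^m$ with $\sigma\not\subseteq r_\alpha$, the set $x_{\alpha,i}$ either contains $[\sigma]$ or misses it. So for every $\sigma\in2^m$ the set $a\cap[\sigma]$ is empty, equals $[\sigma]$, or has the form
$$[\sigma]\cap\psi(x_{\alpha,i_1},\dots,x_{\alpha,i_l}).\tag{3}$$
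Here $\sigma\subseteq r_\alpha$, the indices $i_1,\dots,i_l$ are distinct, and $\psi$ is a nonconstant Boolean function. Call these finitely many data a *description* of $a$.

Let $p$ be a Cohen condition forcing that $\dot a_\xi\in B_0$ for $\xi<\theta$. Choose $p_\xi\le p$ deciding a description of $\dot a_\xi$. We may assume that $p_\xi$ mentions every real occurring in the description, and specifies each real that it mentions exactly up to a common length $k\ge m$.

We thin out as follows. First make $m$ and $k$ constant, and make the sets of first indices $\alpha$ mentioned by the $p_\xi$ into a $\Delta$-system with root $I$. There are fewer than $\theta$ possibilities for the data with first index in $I$, so we may assume that the $p_\xi$ agree on $I$. We may also assume that for each $\sigma\in2^m$ one of the following holds.

(a) The description on $[\sigma]$ does not depend on $\xi$.

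(b) It always has the form (3) with $\alpha\notin I$. Moreover $l$, $\psi$ and the specified segments of $r_\alpha,z_{\alpha,i_1},\dots,z_{\alpha,i_l}$ do not depend on $\xi$.

Take two remaining indices $\xi<\eta$, and extend $p_\xi\cup p_\eta$ as follows. For each $\sigma$ in case (b), let $\alpha$ and $\alpha'$ be the first indices used by $\xi$ and $\eta$; they are distinct. Set $r_\alpha(k)=0$ and $r_{\alpha'}(k)=1$. Choose the values at $k$ of the reals $z_{\alpha,i}$ in the description of $\dot a_\xi$ so that $\psi$ takes value $0$. Choose those in the description of $\dot a_\eta$ so that $\psi$ takes value $1$. Different $\sigma$ involve different first indices, so these requirements do not conflict.

Consider $q\in[\sigma]$ in case (b). If $\Delta(q,r_\alpha)<k$, then $q$ lies in both or neither of $a_\xi,a_\eta$. Otherwise, $q(k)=1$ gives $q\notin a_\xi$, and $q(k)=0$ gives $q\in a_\eta$. In case (a) the two sets agree on $[\sigma]$. So the extension forces $\dot a_\xi\subseteq\dot a_\eta$. ∎

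**Theorem 2.4.** *In $V_2$ we have $Inc(B_0)=\theta=2^{\aleph_0}$ and*
$$Inc(B_0^\kappa/D)\le\kappa<\kappa^+=|Inc(B_0)^\kappa/D|.$$

*Proof:* By Lemma 2.3 and the Fact, $Inc(B_0)=\theta$. Since $D$ is $\theta$-faithful, $|\theta^\kappa/D|=\kappa^+$. By Lemmas 2.1 and 2.3, $B_0^\kappa/D\to_{\kappa^+}(x_0\le x_1)$. So the ultrapower has no incomparable subset of size $\kappa^+$. ∎

## 3. Other characteristics

We work in $V_2$. The algebra $B_0$ handles six more functions.

**Corollary 3.1.** *If $C$ is one of $s,\chi,hL,hd,t,Ind$, then $C(B_0)=\theta$ and $C(B_0^\kappa/D)\le\kappa$.*

*Proof:* The first assertion follows from $Ind(B_0)=|B_0|=\theta$ and the Fact. The relation $B_0^\kappa/D\to_{\kappa^+}(x_0\le x_1)$ excludes left-separated sequences of length $\kappa^+$. Applied to complements, it also excludes right-separated ones. So $hd$ and $hL$ of the ultrapower are at most $\kappa$, and the Fact gives the rest. ∎

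For the remaining functions we use algebras of the kinds considered in [RSh] and [MSh]. Let $B_1$ be the weak product of the free algebras on $\alpha$ generators, for $\omega\le\alpha<\theta$. Let $B_2$ be the free product of the interval algebras of these ordinals $\alpha$. Both have size $\theta$.

**Lemma 3.2.** *(i) $B_1\to_\theta(x_0\wedge x_1\le x_2\vee x_3)$.*

*(ii) $B_2\to_\theta(x_0\text{ and }x_1\text{ are neither disjoint nor comparable})$.*

*Proof:* (i) Given $\theta$ elements, thin out so that they all take the same value, $0$ or $1$, outside their finite supports. Thin out further so that the supports form a $\Delta$-system and the elements agree on its root. Take any four of them. At a coordinate in the root the inequality is clear. At any other coordinate at least three of them take the common value. So the left side is $0$ or the right side is $1$.

(ii) Given distinct $a_\xi$ $(\xi<\theta)$, make their finite supports $I_\xi$ into a $\Delta$-system with root $I$. The free product over $I$ has size $<\theta$. After thinning out, it therefore contains a fixed finite partition of unity $E$ such that
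$$a_\xi=\bigvee_{e\in E}(e\wedge d_{\xi,e}),$$
where $d_{\xi,e}$ has support in $I_\xi\setminus I$. We may assume that whether $d_{\xi,e}$ is $0$, $1$ or neither does not depend on $\xi$. As the $a_\xi$ are distinct, the last case occurs for some $e$. Any two of the $a_\xi$ are then independent below $e$. ∎

**Corollary 3.3.** *We have $\pi\chi(B_1)=\theta$ and $\pi\chi(B_1^\kappa/D)\le\kappa$. If $C$ is cellularity, depth or length, then $C(B_2)=\theta$ and $C(B_2^\kappa/D)\le\kappa$.*

*Proof:* The free algebra on $\alpha\ge\omega$ generators has $\pi$-character $|\alpha|$ and is a factor of $B_1$. So $\pi\chi(B_1)=\theta$. By Lemmas 2.1 and 3.2(i), $B_1^\kappa/D$ has no free sequence of length $\kappa^+$, and $\pi\chi\le t$.

The algebra $B_2$ has well-ordered chains, and hence disjoint families, of every size below $\theta$. By Lemmas 2.1 and 3.2(ii), its ultrapower has no chain or disjoint family of size $\kappa^+$. ∎

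Since $|\theta^\kappa/D|=\kappa^+$, we have proved the following.

**Theorem 3.4.** *If a measurable cardinal is consistent, then so is the existence of an ultrafilter $D$ on a cardinal $\kappa$ with the following property. For each*
$$C\in\{Inc,\ s,\ \chi,\ \pi\chi,\ hL,\ hd,\ t,\ Ind,\ c,\ Depth,\ Length\}$$
*there is a Boolean algebra $B$ with $|B|=C(B)=2^{\aleph_0}$ and*
$$C(B^\kappa/D)\le\kappa<\kappa^+=|C(B)^\kappa/D|.$$

## 4. Consistency strength

In this section $C$ is one of $Inc,s,\chi,hL,hd$, and $D$ is a uniform ultrafilter on an infinite cardinal $\kappa$. Put $\mu=C(\prod_{i<\kappa}B_i/D)$.

Peterson [P] showed that $(*)$ fails for regular ultrafilters, assuming GCH in the cases $\chi,hL,hd$. We need a version under the singular cardinal hypothesis (SCH).

**Lemma 4.1.** *The inequality $(*)$ fails in each of the following cases:*

*(i) SCH holds and $\mu\ge2^\kappa$;*

*(ii) SCH holds and $D$ is regular;*

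*(iii) $\kappa>\omega$, $D$ is $\kappa$-complete, and $\mu\le\kappa$.*

*Proof:* Let $\nu_i<C(B_i)$ be infinite cardinals, and let $\nu$ be the least cardinal with $\{i:\nu_i\le\nu\}\in D$. Each $\xi<\nu$ satisfies $\xi<\nu_i$ for $D$-almost all $i$. We claim that $\nu<\mu$.

For $C=\chi$, choose an ultrafilter $U_i$ on $B_i$ of character greater than $\nu_i$. Given $a_\xi\in\prod_iU_i$ for $\xi<\nu$, choose $b(i)\in U_i$ above none of the $a_\xi(i)$ with $\xi<\min(\nu,\nu_i)$. Then $b/D$ is above no $a_\xi/D$. So $\prod_iU_i/D$ has character greater than $\nu$.

For the other functions, choose in $B_i$ a sequence of length $\nu_i^+$ which is, as appropriate, incomparable, ideal-independent, right-separated or left-separated. Any $\nu$ elements $h_\xi/D$ of $\prod_i\nu_i^+/D$ are bounded by the function $i\mapsto\sup\{h_\xi(i)+1:\xi<\min(\nu,\nu_i)\}$. So this order contains an increasing sequence of length $\nu^+$. By Łoś's theorem, it indexes a sequence of the same kind in $\prod_iB_i/D$. The claim follows.

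Now let $h\in\prod_iC(B_i)$. If $h(i)$ is infinite for almost all $i$, apply the claim to $\nu_i=|h(i)|$. We conclude in all cases that $h/D\in\lambda^\kappa/D$, where $\lambda=\omega$ or $\lambda$ is a successor cardinal $\le\mu$. It therefore suffices to show that $|\lambda^\kappa/D|\le\mu$ for these $\lambda$.

In case (i), SCH gives $\lambda^\kappa\le\max(2^\kappa,\lambda)\le\mu$. In case (iii), $\lambda<\kappa$ and $|\lambda^\kappa/D|=\lambda\le\mu$.

In case (ii), choose finite sets $w_i\subseteq\kappa$ such that each $\xi<\kappa$ lies in almost all of them. Choose independent elements $b_{i,x}\in B_i$ for $x\subseteq w_i$. The elements $\langle b_{i,X\cap w_i}:i<\kappa\rangle/D$, for $X\subseteq\kappa$, are independent. Hence $\mu\ge2^\kappa$, and (i) applies. ∎

We use the following published results.

- If there is no inner model with a measurable cardinal, then SCH holds [DJ2].
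- Under the same assumption, every uniform ultrafilter on $\kappa$ is regular, provided that $\kappa$ is singular or $(\kappa^+)^K=\kappa^+$ [D].
- The failure of SCH has the consistency strength of a measurable $\lambda$ with $o(\lambda)=\lambda^{++}$ [G]. By Prikry forcing, a measurable $\kappa$ with $2^\kappa>\kappa^+$ is at least as strong.

**Theorem 4.2.** *Suppose that $(*)$ holds.*

*(i) If $\kappa$ is singular or $(\kappa^+)^K=\kappa^+$, then there is an inner model with a measurable cardinal.*

*(ii) If $\kappa>\omega$ and $D$ is $\kappa$-complete, then $2^\kappa>\kappa^+$ or SCH fails. So this case has at least the consistency strength of $o(\lambda)=\lambda^{++}$.*

*Proof:* If (i) failed, then SCH would hold and $D$ would be regular, contrary to Lemma 4.1(ii). For (ii), Lemma 4.1(iii) gives $\mu\ge\kappa^+$. If $2^\kappa=\kappa^+$, then SCH fails by Lemma 4.1(i). ∎

**Corollary 4.3.** *For each $C\in\{Inc,s,\chi,hL,hd\}$, the following are equiconsistent over ZFC.*

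*(1) There is a measurable cardinal.*

*(2) The inequality $(*)$ holds for a uniform ultrafilter on some $\kappa$ with $(\kappa^+)^K=\kappa^+$.*

*(3) Statement (2) holds with all factors equal to one algebra of size $2^{\aleph_0}$.*

*Proof:* Clearly (3) implies (2), and (2) yields an inner model of (1) by Theorem 4.2(i).

For the remaining direction use $V_2$. Its ultrafilter $D$ contains no set $X$ of size less than $\kappa$. Indeed, by the chain condition such an $X$ is covered by a bounded subset $Y\in W$ of $\kappa$. Since $\kappa\notin j(Y)$, the definition in Theorem 1.8 gives $Y\notin D$. So $D$ is uniform. Every subset of $\kappa$ in $L[U]$ belongs to $K$ [DJ1], and our forcing preserves $\kappa^+$. Hence $(\kappa^+)^K=\kappa^+$ in $V_2$, and (3) holds there. ∎

The case left open is that of a nonregular ultrafilter on a regular $\kappa$ with $(\kappa^+)^K<\kappa^+$. If Donder's theorem extends to such $\kappa$, then Lemma 4.1 removes the condition on $\kappa^+$ from Corollary 4.3.
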